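# A short proof of resolution of singularities in quasianalytic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Bierstone and Milman on principalization of ideals and desingularization of hypersurfaces in quasianalytic classes, by global blowings-up with smooth admissible centres. The data of the induction are recorded as a set of valuations that differentiation lowers by at most 1. This set is unchanged on passing to a hypersurface of maximal contact, and it transforms by inverse image. As a result, there are no local resolutions to patch together.

## 1. Introduction

We prove Hironaka's desingularization theorem [H1] in the form that Bierstone and Milman established for Denjoy-Carleman and other quasianalytic classes [BM2, Theorems 5.9 and 5.10]. Their article refers to [BM1] for the proofs of these two theorems. It gives a full proof of a weaker statement [BM2, Theorem 5.12], in which a manifold can be replaced by a disjoint union of charts and the centres need not be equimultiple. All three statements are proved here.

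The difficulty in the stronger theorems is that the induction on dimension uses hypersurfaces of maximal contact, which are local and not unique. The simplified proofs of [BEV], [W], [Ko] and [BM3] deal with this in three steps.

1. Derivative and coefficient ideals are compared with the original ideal along arbitrary sequences of blowings-up.
2. Different choices of maximal contact are compared, either by test sequences and "Hironaka's trick", or by homogenized ideals and automorphisms lifted through the blowings-up.
3. The local resolutions are patched, using an invariant or a functoriality statement carried through the induction.

Weighted blowings-up give simpler algorithms [ATW], [Mc], [Br], but do not yield the sequences of ordinary blowings-up required here.

We replace the condition "$f$ has order at least $d$" by the set of all valuations $v$ with $v(f)\ge d$, among those that satisfy $v(\partial g/\partial x_i)\ge v(g)-1$ for every $g$. Step 1 becomes an equality of sets, given by Taylor's formula before any blowing up (Lemma 4.6). Step 2 becomes a computation with power series at one point (Lemma 4.8). Step 3 disappears, because the inductive hypothesis is applied to a globally defined set. The induction asserts only that a resolution exists. Functoriality, which is not part of the theorems, is neither used nor claimed.

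The order of operations in Section 5 is the classical one. The separation of old exceptional hypersurfaces, the factorization into monomial and residual parts, and the monomial case come from [V], [BM1], [EH] and [W]. Maximal contact and the transformation of derivatives go back to Hironaka [H2] and Giraud [G]. Our sets of valuations were suggested by the theorem that an idealistic exponent is determined, up to equivalence, by the integral closure of its differential saturation ([H3], [BGV]; cf. [Ka]). Valuations are also used to describe weighted centres in [ATW] and [Br], and the change of weights in Lemma 4.8 is in the spirit of their characterization of the invariant. None of these results is used below.

Sections 2 and 3 fix the setting and state the theorems. Sections 4 and 5 contain the proof.

## 2. Quasianalytic classes

Let $\mathcal C$ assign an $\mathbb R$-subalgebra $\mathcal C(U)\subset\mathcal C^\infty(U)$ to each open $U\subset\mathbb R^n$, $n\in\mathbb N$. We make the same assumptions as [BM2, Section 3].

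**(2.1)** $\mathcal C$ contains the polynomials and is stable under composition and partial differentiation.

**(2.2)** A function of class $\mathcal C$ whose Taylor series at a point is zero vanishes near that point.

**(2.3)** A function in $\mathcal C(U)$ that vanishes on $\{x_i=a_i\}$ is divisible by $x_i-a_i$ in $\mathcal C(U)$.

**(2.4)** A mapping of class $\mathcal C$ whose Jacobian matrix is invertible at a point has a local inverse of class $\mathcal C$.

The standard examples are the real-analytic functions and the quasianalytic Denjoy-Carleman classes closed under differentiation [BM2, Section 4].

All functions, manifolds and coordinates will be of class $\mathcal C$. We take the ambient manifold $M$ to have pure dimension $n$. (Otherwise, carry out each stage of the proof for one dimension after another.) Let $\widehat{\mathcal O}_a$ denote the ring of formal power series in coordinates centred at $a\in M$. We identify a germ at $a$ with its Taylor series and write $\mu_a(f)$ for its order. The order of a family or an ideal is the least order of its elements.

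## 3. Resolution of singularities

### Blowing up

If $H$ is a closed smooth hypersurface, $u_H$ denotes a local generator of its ideal; thus $u_H$ is a unit outside $H$. A finite collection $E$ of such hypersurfaces has *normal crossings* if, at each point $a$, the $u_H$ with $a\in H$ are part of a coordinate system. A closed submanifold $C$ has *normal crossings with* $E$ if these coordinates can be chosen so that $C$ is also a coordinate subspace. When $E$ has normal crossings, this is equivalent to the following condition.

**(3.1)** At each $a\in C$, the $u_H$ for those $H\ni a$ that do not contain the germ of $C$ restrict to part of a coordinate system on $C$.

Indeed, complete these $u_H$ to functions that restrict to coordinates on $C$. Complete the remaining $u_H$, $H\ni a$, to equations for $C$ with independent differentials. Together these functions are the required coordinates.

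Let $\sigma:M'\to M$ be the blowing-up with centre $C$. Over a chart in which $C=\{x_i=0,\ i\in I\}$, the manifold $M'$ is covered by the *$x_i$-charts*, $i\in I$, where

$$x_j=x'_ix'_j\quad(j\in I\setminus\{i\}),\qquad x_j=x'_j\quad(\text{all other } j).\tag{3.2}$$

We write $\theta$ for a local equation of $\sigma^{-1}(C)$, so that $\theta=x'_i$ in the $x_i$-chart. In this chart, the strict transform of $\{x_j=0\}$ is $\{x'_j=0\}$ if $j\ne i$, and is empty if $j=i$. Let $E'$ consist of $\sigma^{-1}(C)$ and the strict transforms of the members of $E$. If $C$ has normal crossings with $E$, then $E'$ has normal crossings. Centres of codimension one are allowed.

**Lemma 3.3.** *If $f$ has order at least $d$ at each point of $C$, then $f':=\theta^{-d}f\circ\sigma$ is of class $\mathcal C$. If, moreover, $\mu_a(f)=d$ at some $a\in C$, then at each point of $\sigma^{-1}(a)$ the function $f'$ has order at most $d$ and is not divisible by $\theta$.*

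*Proof.* Repeated use of (2.3) gives $f=\sum_{|\alpha|=d}x_I^\alpha f_\alpha$ near $a$, where $x_I=(x_i)_{i\in I}$. This proves the first assertion. In the $x_i$-chart, the restriction of $f'$ to $\sigma^{-1}(a)$ is obtained by setting $x_i=1$ in $\sum f_\alpha(a)x_I^\alpha$. If $\mu_a(f)=d$, this is a nonzero polynomial of degree at most $d$. ∎

### Desingularization theorems

Let $\mathcal I$ be a sheaf of ideals on $M$ of finite type, that is, locally generated by finitely many sections. As is implicit in [BM2], no stalk of $\mathcal I$ is zero. The *weak transform* $\mathcal I'$ is obtained by dividing the pulled-back ideal $\sigma^{-1}(\mathcal I)$ by the largest possible power of $\theta$. If $\mathcal I$ has order $d$ at every point of $C$, this power is $\theta^d$, by Lemma 3.3.

A *hypersurface* $X$ is a subspace defined by a locally principal $\mathcal I$. Its *strict transform* is defined by $\mathcal I'$, and $\operatorname{Sing}X=\{a:\mu_a(\mathcal I)\ge2\}$.

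Consider a sequence of blowings-up

$$M_t\longrightarrow\cdots\longrightarrow M_1\longrightarrow M_0=W,\tag{3.4}$$

where $W\subset M$ is open, with smooth closed centres $C_{j+1}\subset M_j$. Put $\mathcal I_0=\mathcal I|W$, $E_0=\emptyset$, $\mathcal I_{j+1}=\mathcal I_j'$ and $E_{j+1}=E_j'$. The sequence is *admissible* if each $C_{j+1}$ has normal crossings with $E_j$ and the order of $\mathcal I_j$ is locally constant on $C_{j+1}$. Let $\pi:M_t\to W$ be the composite, and let $\mathcal J_\pi$ be the ideal generated by its Jacobian determinant. For an admissible sequence, (3.2) gives by induction:

**(3.5)** Locally, $\mathcal J_\pi$ is generated by a monomial in the $u_H$, $H\in E_t$, and $\pi^{-1}(\mathcal I)$ is $\mathcal I_t$ times another such monomial.

**Theorem 3.6** ([BM2, Theorem 5.9]). *Let $K\subset M$ be compact. Over some neighbourhood $W$ of $K$ there is an admissible sequence (3.4) such that $\mathcal I_t$ is the unit ideal, and both $\pi^{-1}(\mathcal I)$ and $\mathcal J_\pi\cdot\pi^{-1}(\mathcal I)$ are locally generated by monomials in suitable coordinates.*

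**Theorem 3.7** ([BM2, Theorem 5.10]). *Let $K\subset M$ be compact, and let $\mathcal I$ define a hypersurface $X$. Over some neighbourhood $W$ of $K$ there is an admissible sequence (3.4) for which the strict transforms $X_j$ have the following properties.*

1. *For each $j<t$, either $C_{j+1}\subset\operatorname{Sing}X_j$, or $X_j$ is smooth and $C_{j+1}\subset X_j\cap H$ for some $H\in E_j$.*
2. *$X_t$ is smooth.*
3. *Locally, there are coordinates in which $X_t$ and the members of $E_t$ are coordinate hyperplanes and $\mathcal J_\pi$ is generated by a monomial.*

*Remark 3.8.* Theorem 3.7 contains [BM2, Theorem 5.12], with no need for coverings by charts. The mapping $\pi$ is surjective, and $\pi^{-1}(\mathcal I)$ and $\mathcal J_\pi$ are simultaneously monomial by (3.5). Lemma 3.3 and induction show that $X_j$ contains no nonempty open subset of a member of $E_j$. Hence, by (1), each centre is nowhere dense in the smooth part of $X_j$.

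Blowings-up are proper, so every neighbourhood of the inverse image of $K$ in $M_j$ contains the inverse image of a neighbourhood of $K$. We may therefore rename $M_j$ and the inverse image of $K$ as $M$ and $K$, and *shrink* $M$ to a neighbourhood of $K$, any finite number of times.

## 4. Sets of valuations

**Definition 4.1.** Let $V_a$ be the set of functions $v:\widehat{\mathcal O}_a\to[0,\infty]$ such that $v(0)=\infty$, $v(1)=0$ and, for all $f$, $g$ and $i$,

$$v(fg)=v(f)+v(g),\qquad v(f+g)\ge\min\{v(f),v(g)\},\qquad v\!\left(\frac{\partial f}{\partial x_i}\right)\ge v(f)-1.$$

Let $V(M)$ be the disjoint union of the $V_a$, $a\in M$.

Since $v\ge0$, the last inequality holds with any formal vector field in place of $\partial/\partial x_i$. Thus $V_a$ does not depend on the coordinates. Units have value $0$, and a nonzero $f$ has a derivative of order $\mu_a(f)$ that is a unit. Therefore

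$$\mu_a\in V_a,\qquad v\le\mu_a\quad\text{for all }v\in V_a.\tag{4.2}$$

For a finite family $f=(f_1,\dots,f_q)$, put $v(f)=\min v(f_i)$. The empty family has value $\infty$.

**Lemma 4.3.** *Let $x$ be coordinates centred at $a$, let $v\in V_a$, and let $\xi\in(\widehat{\mathcal O}_a)^n$ satisfy $v(\xi)\ge1$. Then $v(f(x+\xi))\ge v(f)$ for all $f\in\widehat{\mathcal O}_a$.*

*Proof.* By (4.2), $\xi$ has no constant term, so the substitution makes sense. Assume $f\ne0$ and take an integer $p\ge v(f)$. Then $f(x+\xi)$ is the sum of the terms $\xi^\alpha D^\alpha f/\alpha!$, $|\alpha|<p$, and an element of the ideal $(\xi)^p$. Each summand has value at least $v(f)$. ∎

### Presentations

The *support* of a subset $\Sigma\subset V(M)$ is $|\Sigma|:=\{a:\Sigma\cap V_a\neq\emptyset\}$. For a finite family $f$ of functions on an open set $U$ and an integer $d\ge1$, put

$$[f,d]:=\{v\in V(U):v(f)\ge d\}.$$

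This set depends only on $d$ and the ideal generated by $f$. So $[\mathcal I,d]$ and $[u_H,1]$ are well-defined subsets of $V(M)$. By (4.2), a finite intersection $\Sigma=\bigcap[f_i,d_i]$ satisfies

$$a\in|\Sigma|\iff\mu_a\in\Sigma\iff\mu_a(f_i)\ge d_i\ \text{ for all } i.\tag{4.4}$$

In particular, its support is closed in $U$. Since $[g,d]=[g^p,pd]$ for any function $g$, the integers $d_i$ can always be made equal.

**Definition 4.5.** A *presentation of dimension $k$* of $\Sigma\subset V(M)$ is an equality

$$\Sigma\cap V(U)=[z,1]\cap[b,d],$$

where $U$ is a chart with coordinates $(y,z)=(y_1,\dots,y_k,z_1,\dots,z_{n-k})$ and $b$ is a finite family of functions of $y$ alone. We write $N=\{z=0\}$, so that $|\Sigma|\cap U\subset N$.

Let $E$ have normal crossings. The presentation is *adapted to $E$* if each $H\in E$ that meets $U$ is defined there by one of the coordinates $y_i$, denoted $y_H$. We call $(\Sigma,E)$ a *$k$-pair* if $|\Sigma|$ is closed and $\Sigma$ has an adapted presentation of dimension $k$ near each point of $|\Sigma|$.

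For example, the next lemma gives the presentation $[z^2-y^3,2]=[z,1]\cap[y^3,2]$.

**Lemma 4.6.** *Suppose that $\Sigma$ has a presentation of dimension $k$ near $a\in|\Sigma|$, with coordinates $(y,z)$. Let $f$ be a finite family of functions near $a$, and let $e\ge1$ be an integer.*

1. *Near $a$, the set $\Sigma\cap[f,e]$ has a presentation of dimension $k$ in the same coordinates.*
2. *If $f$ depends only on $y$ and $\mu_a(f)=e$, then $\Sigma\cap[f,e]$ also has a presentation of dimension $k-1$ near $a$.*

*Proof.* Assertion (1) follows from the identity

$$[z,1]\cap[f,e]=[z,1]\cap\bigcap_{|\alpha|<e}\big[(D_z^\alpha f)(y,0),\ e-|\alpha|\big].\tag{4.7}$$

For the inclusion $\subset$, note that $v(D_z^\alpha f)\ge v(f)-|\alpha|$ and apply Lemma 4.3 with $\xi=(0,-z)$. For $\supset$, expand $f$ in powers of $z$ modulo the ideal $(z)^e$.

In (2), some derivative $g$ of order $e-1$ of a member of $f$ has $\mu_a(g)=1$. Since $g$ depends only on $y$, the functions $(z,g)$ are part of a coordinate system at $a$. Since $[f,e]\subset[g,1]$, near $a$ we have

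$$\Sigma\cap[f,e]=[(z,g),1]\cap[b,d]\cap[f,e].$$

Now apply (4.7) to $[b,d]$ and to $[f,e]$, with $(z,g)$ in place of $z$. ∎

The following lemma is the only comparison of local choices that we need.

**Lemma 4.8.** *Let $[z,1]\cap[b,d]$ and $[\tilde z,1]\cap[\tilde b,d]$ be presentations of $\Sigma$ near $a$, of the same dimension and with the same $d$. Then $v(b)=v(\tilde b)$ for every $v\in\Sigma\cap V_a$.*

*Proof.* Centre both coordinate systems $(y,z)$ and $(\tilde y,\tilde z)$ at $a$. If the values differ, we may assume by symmetry that $v(\tilde b)<\lambda d\le v(b)$ for some real $\lambda$. Then $\lambda>1$, because $v(\tilde b)\ge d$. Define

$$w\Big(\sum_\alpha c_\alpha(y)z^\alpha\Big):=\min_\alpha\Big(\frac{v(c_\alpha)}{\lambda}+|\alpha|\Big).$$

We claim that $w\in V_a$. The equality $w(fg)=w(f)+w(g)$ is Gauss's lemma: if $\alpha$ and $\beta$ are the lexicographically first indices attaining the minima for $f$ and $g$, then their contribution to the coefficient of $z^{\alpha+\beta}$ in $fg$ has strictly smaller value than every other contribution. Differentiation in $y$ lowers $w$ by at most $1/\lambda$, and differentiation in $z$ by at most $1$. The other conditions are immediate.

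Now $w(z)\ge1$ and $w(b)=v(b)/\lambda\ge d$, so $w\in\Sigma$. By the second presentation, $w(\tilde z)\ge1$ and $w(\tilde b)\ge d$. Write $f^\circ:=f(y,0)$ for any series $f(y,z)$. Since $v(f^\circ)\ge\lambda w(f)$, we get

$$v(\tilde z^\circ)\ge\lambda>1,\qquad v(\tilde b^\circ)\ge\lambda d.$$

By (4.2), the first inequality shows that $\partial\tilde z/\partial y$ vanishes at $a$. So $\partial\tilde y/\partial y$ is invertible at $a$, and $\psi(y):=\tilde y^\circ$ has a formal inverse. We have $\psi^{-1}(\tilde y)=y+\eta$, where the components of $\eta$ lie in the ideal $(z)$. In particular, $v(\eta)\ge1$.

Write $\tilde b=B(\tilde y)$. Then $\tilde b^\circ=B\circ\psi$, and hence $\tilde b=\tilde b^\circ(y+\eta)$. Lemma 4.3 gives $v(\tilde b)\ge v(\tilde b^\circ)\ge\lambda d$, a contradiction. ∎

## 5. Proof of the desingularization theorems

### Effect of a blowing-up

Let $\sigma:M'\to M$ be a blowing-up with centre $C$. For $v'\in V_{a'}$ and $a=\sigma(a')$, define

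$$(\sigma_*v')(f):=\frac{v'(f\circ\sigma)}{1+v'(\theta)},\qquad f\in\widehat{\mathcal O}_a.$$

**Lemma 5.1.** *$\sigma_*$ maps $V(M')$ to $V(M)$. If $f$ has order at least $d$ at each point of $C$, then $\sigma_*^{-1}[f,d]=[f',d]$, where $f'=\theta^{-d}f\circ\sigma$.*

*Proof.* Outside $\sigma^{-1}(C)$ there is nothing to prove. In the $x_i$-chart, $\theta\,\partial/\partial x_j$ is a vector field without poles. It equals

$$\theta\frac{\partial}{\partial x'_j}\quad(j\notin I),\qquad \frac{\partial}{\partial x'_j}\quad(j\in I\setminus\{i\}),\qquad \theta\frac{\partial}{\partial x'_i}-\sum_{l\in I\setminus\{i\}}x'_l\frac{\partial}{\partial x'_l}\quad(j=i).$$

Hence $v'((\partial f/\partial x_j)\circ\sigma)\ge v'(f\circ\sigma)-1-v'(\theta)$ for every series $f$, which gives the first assertion. For the second, $(\sigma_*v')(f)\ge d$ means that $d\,v'(\theta)+v'(f')\ge d+d\,v'(\theta)$, that is, $v'(f')\ge d$. ∎

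The *transform* of any $\Sigma\subset V(M)$ is $\Sigma':=\sigma_*^{-1}(\Sigma)$. Transforms commute with intersections, and $\sigma(|\Sigma'|)\subset|\Sigma|$.

Let $E$ have normal crossings. We say that $\sigma$ is *permissible* for $(\Sigma,E)$ if $C\subset|\Sigma|$ and $C$ has normal crossings with $E$. The pair then transforms to $(\Sigma',E')$. A *resolution* of $(\Sigma,E)$ is a finite sequence of permissible blowings-up, over a neighbourhood of the given compact set $K$, after which the transform of $\Sigma$ is empty.

**Lemma 5.2.** *A permissible blowing-up transforms a $k$-pair, $k<n$, into a $k$-pair.*

*Proof.* Take an adapted presentation at $a\in C$. Then $C\subset N$. By (3.1), applied in $N$, we can change the coordinates $y$ alone, keeping the $y_H$, so that $C=\{z=0,\ y_i=0\ (i\in I)\}$. By Lemma 5.1, over this chart,

$$\Sigma'=[z',1]\cap[b',d],\qquad z'=\theta^{-1}z\circ\sigma,\quad b'=\theta^{-d}b\circ\sigma.\tag{5.3}$$

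In a $z_j$-chart this set is empty, because $\theta^{-1}z_j\circ\sigma=1$. In a $y_i$-chart, (5.3) is a presentation of dimension $k$ adapted to $E'$. In both cases the support is closed in the chart. Outside $C$ nothing changes. ∎

**Theorem 5.4.** *Every $k$-pair, $0\le k<n$, has a resolution.*

We prove this by induction on $k$. Since the presentations given by Lemma 4.6(2) need not be adapted, we first show how to restore that property.

### The old exceptional hypersurfaces

**Lemma 5.5.** *Assume Theorem 5.4 for a given $k$. Let $(\Sigma,\emptyset)$ be a $k$-pair, and let $E$ be any collection with normal crossings. After shrinking, $(\Sigma,E)$ can be transformed into a $k$-pair by finitely many permissible blowings-up, each with centre in the strict transform of a member of $E$. Consequently $(\Sigma,E)$ has a resolution.*

*Proof.* We keep the same letters for transforms. Call the original members of $E$ *old*, and let $E^{\rm new}$ be the collection of hypersurfaces created along the way. Initially $E^{\rm new}=\emptyset$, so $(\Sigma,E^{\rm new})$ is a $k$-pair at every stage, by Lemma 5.2. For a nonempty set $F$ of old hypersurfaces, put

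$$\Sigma_F:=\Sigma\cap\bigcap_{H\in F}[u_H,1],\qquad\text{so that}\qquad|\Sigma_F|=|\Sigma|\cap\bigcap_{H\in F}H.$$

By Lemma 4.6(1), $(\Sigma_F,E^{\rm new})$ is a $k$-pair. Once $|\Sigma_F|$ is empty, it stays empty.

Take the sets $F$ in order of decreasing cardinality, and resolve each $(\Sigma_F,E^{\rm new})$ in turn. By Lemma 5.1, the formula defining $\Sigma_F$ remains valid for its transforms during this resolution. Each centre therefore lies in $|\Sigma|$ and in every $H\in F$. It misses every other old $H$, because $F\cup\{H\}$ has already been treated. It also has normal crossings with $E^{\rm new}$, so by (3.1) it is permissible for $(\Sigma,E)$.

At the end, $|\Sigma|$ meets no old hypersurface, and so $(\Sigma,E)$ is a $k$-pair. ∎

### Reduction to the monomial case

*Proof of Theorem 5.4.* Let $(\Sigma,E)$ be a $k$-pair. After shrinking, finitely many adapted presentations cover $|\Sigma|$, and we can give them a common $d$. From now on, presentations of $\Sigma$ are adapted, of dimension $k$, and have this $d$. By (5.3), such presentations still exist after permissible blowings-up. By Lemma 4.8, *$v\mapsto v(b)$ is a well-defined function on all of $\Sigma$.*

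The set $Z=\{a\in|\Sigma|:\mu_a(b)=\infty\}$ is closed. Near each of its points, $b=0$ by (2.2), so that $Z=|\Sigma|=N$. Thus $Z$ is a permissible centre. Its blowing-up has only $z_j$-charts, so $\Sigma'$ is empty over $Z$. If $k=0$, then $b$ is constant and $Z=|\Sigma|$, so the proof is complete in this case.

Let $k\ge1$. Having blown up $Z$, we may assume that $\mu_a(b)$ is finite on $|\Sigma|$. By upper semicontinuity, it is bounded after shrinking. For $\nu\in\mathbb N$, consider the following condition.

**$(P_\nu)$** There are integers $\omega_H\ge0$, $H\in E$, such that each $a\in|\Sigma|$ has a presentation in which

$$b=r\cdot\prod_{H\ni a}y_H^{\omega_H},\qquad\mu_a(r)\le\nu,$$

where $r$ is a family of functions of $y$.

This holds for large $\nu$, with all $\omega_H=0$. We show how to pass from $(P_\nu)$ to $(P_{\nu-1})$ when $\nu\ge1$. For $v\in\Sigma$, the number

$$v(r)=v(b)-\sum_{H\in E}\omega_H\,v(u_H)$$

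does not depend on the presentation. Therefore

$$\Sigma^\sharp:=\{v\in\Sigma:v(r)\ge\nu\}$$

is globally defined. Locally it is $\Sigma\cap[r,\nu]$, and its support is the closed set $\{a\in|\Sigma|:\mu_a(r)=\nu\}$. By Lemma 4.6(2), $(\Sigma^\sharp,\emptyset)$ is a $(k-1)$-pair. By induction and Lemma 5.5, $(\Sigma^\sharp,E)$ has a resolution.

Let $\sigma$ be its first blowing-up, with centre $C$. Then $\sigma$ is permissible for $(\Sigma,E)$, and $r$ has order $\nu$ at the points of $C$. In (5.3), over a neighbourhood of $a\in C$, we get

$$b'=r'\cdot\theta^{\omega}\prod_{H\ni a}u_{H'}^{\omega_H},\qquad r'=\theta^{-\nu}r\circ\sigma,\qquad\omega=\nu-d+\sum_{H\supset C}\omega_H.\tag{5.6}$$

Here $H'$ is the strict transform of $H$, and $H\supset C$ refers to germs at $a$.

We have $\omega\ge0$. Indeed, choose $c\in C$ near $a$, lying only on those $H$ that contain the germ of $C$. Then $\omega+d=\mu_c(b)\ge d$.

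The integer $\omega$ is locally constant on $C$ and takes finitely many values. We regard the parts of $\sigma^{-1}(C)$ corresponding to these values as separate members of $E'$. They are disjoint and closed, so permissibility is not affected. Give each part its exponent $\omega$, and put $\omega_{H'}=\omega_H$.

By Lemma 3.3, $r'$ has order at most $\nu$ over $a$, so $(\Sigma',E')$ satisfies $(P_\nu)$. By Lemma 5.1, the transform of $\Sigma^\sharp$ is locally $\Sigma'\cap[r',\nu]$; that is, it equals $(\Sigma')^\sharp$. The same reasoning therefore applies to each successive blowing-up of the resolution. At the end $\Sigma^\sharp$ is empty, which means that $(P_{\nu-1})$ holds. After finitely many repetitions we reach $(P_0)$.

### The monomial case

Assume $(P_0)$. Write $E(a)=\{H\in E:a\in H\}$, and $\omega(F)=\sum_{H\in F}\omega_H$ for $F\subset E$. Some member of $r$ is a unit, so near each point of $|\Sigma|$,

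$$|\Sigma|=\{x\in N:\omega(E(x))\ge d\}.\tag{5.7}$$

Suppose that $\Sigma\ne\emptyset$. Let $p$ be the maximum of $\omega(E(a))$ on $|\Sigma|$, and let $q$ be the number of distinct sets $E(a)$, $a\in|\Sigma|$, that attain it. Choose one of these sets, $F_0$, and a minimal subset $F\subset F_0$ with $\omega(F)\ge d$. Put

$$C:=|\Sigma|\cap\bigcap_{H\in F}H.$$

This set is closed, and by (5.7) it is locally $\{z=0,\ y_H=0\ (H\in F)\}$. So it is a permissible centre, and we blow it up. Formula (5.6) with $\nu=0$ shows that $(P_0)$ persists, with exponent $\omega(F)-d$ on the new hypersurface. By the minimality of $F$,

$$\omega(F)-d<\omega_H\qquad\text{for every }H\in F.$$

A point $a'\in|\Sigma'|$ over $a\in C$ lies in the $y_H$-chart for some $H\in F$, and so does not lie on $H'$. Hence $\omega(E'(a'))<\omega(E(a))\le p$. Nothing changes outside $C$, and $C$ contains every $a\in|\Sigma|$ with $E(a)=F_0$. Thus either $\Sigma'$ is empty or $(p,q)$ decreases lexicographically. After finitely many such blowings-up, $\Sigma$ is empty. This proves Theorem 5.4. ∎

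### Proof of Theorems 3.6 and 3.7

By (2.2), the order of $\mathcal I$ is finite everywhere. After shrinking, it is at most some integer $d\ge1$. Let $E$ be the current collection of exceptional hypersurfaces, initially empty, and put $\Sigma=[\mathcal I,d]$. Its support is the closed set where $\mathcal I$ has order $d$.

The whole of $V(M)$ has a presentation of dimension $n$ in any chart, with $z$ and $b$ empty. So Lemma 4.6(2) shows that $(\Sigma,\emptyset)$ is an $(n-1)$-pair. By Theorem 5.4 and Lemma 5.5, $(\Sigma,E)$ has a resolution.

By Lemmas 3.3 and 5.1, at each step of this resolution the weak transform $\mathcal I_j$ has order at most $d$, and the transform of $\Sigma$ is $[\mathcal I_j,d]$. Thus $\mathcal I_j$ has order exactly $d$ on the next centre, and the sequence is admissible. At the end the order is at most $d-1$ everywhere.

Repeating this for $d-1,\dots,1$, we reach the unit ideal. Together with (3.5), this proves Theorem 3.6.

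For Theorem 3.7, omit the stage $d=1$. Every centre used so far lies in the singular set of the corresponding strict transform, and the last strict transform $X_j$ is smooth. Apply the first assertion of Lemma 5.5 to $([\mathcal I_j,1],E_j)$. Each further centre lies in the strict transform of $X$ and in an exceptional hypersurface. As above, the sequence is admissible and the strict transforms remain smooth. This gives (1) and (2).

At the end, $([\mathcal I_t,1],E_t)$ is an $(n-1)$-pair. In an adapted presentation at a point of $X_t$, the smooth hypersurface $X_t$ is contained in the hyperplane $N$, and so coincides with it near that point. The members of $E_t$ there are the hyperplanes $\{y_H=0\}$. Together with (3.5), this gives (3). ∎
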